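\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Maj}{Maj}

\title{Nearly error-preserving classical simulation of one-way quantum communication under product distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one-way communication complexity, Alice holds $x$, Bob holds $y$, and Bob must output $f(x,y)$ after receiving a single message. Boddu, Jain and Lin showed that, under a product distribution, a quantum message can be replaced by a classical one of comparable length if the error is allowed to roughly double. We bring the factor $2$ down to $1+\eta$, and determine the cost of doing so up to logarithmic factors in $1/\eta$.

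Let $f:\X\times\Y\to\Z$ and $d=|\Z|$. Write $\sfR^{1,\mu}_\eps$, $\sfQ^{1,\mu}_\eps$ and $\sfQ^{1,\mu,*}_\eps$ for the classical, quantum and entanglement-assisted quantum one-way complexities with error $\eps$ under $\mu$. We prove the following.
\begin{enumerate}
\item For every product distribution $\mu$, integer $t\ge1$ and $0<\delta\le1/2$,
\[
\sfR^{1,\mu}_{(1+\beta)\eps+\delta}(f)\le 2t\,\sfQ^{1,\mu,*}_\eps(f)+\log\log(1/\delta)+2,
\qquad \beta=\frac{5+4\ln\min\{d,t\}}{t}.
\]
Thus error $(1+\eta)\eps+\delta$ costs a factor $O(1/\eta)$ in communication for Boolean functions, and $O(\log(1/\eta)/\eta)$ for arbitrary functions.
\item A factor $\Omega\big(1/(\eta\log(1/\eta))\big)$ is necessary, already for Boolean functions and without entanglement.
\end{enumerate}
\end{abstract}

\section{Introduction}

Communication complexity measures how much information separated parties must exchange to compute a function of their joint input. In the one-way model, Alice receives $x\in\X$ and sends one message to Bob, who receives $y\in\Y$ and announces a value for $f(x,y)$. The message may be classical or quantum, and in the quantum case the parties may also share entanglement.

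We study the distributional version of this model. The quantities $\sfR^{1,\mu}_\eps(f)$, $\sfQ^{1,\mu}_\eps(f)$ and $\sfQ^{1,\mu,*}_\eps(f)$ are the least message lengths in the three settings when the error, averaged over $(x,y)\sim\mu$, is at most $\eps$. The superscript $\mu_X$ in place of $\mu$ means that the error is averaged over $x$ and maximized over $y$. Section~\ref{sec:prelim} gives the definitions.

For worst-case inputs, quantum messages can be much shorter. The gap is exponential for partial functions~\cite{GKKRW07}. For total functions, a quadratic gap without entanglement~\cite{Gav26} and an exponential gap with entanglement~\cite{AKLN26} were found recently. Under product distributions the picture is different, and we ask how closely a classical protocol can match the \emph{error} of a quantum one. This is not a matter of repetition. A distributional protocol may be consistently wrong on some inputs, and then a majority vote does not help.

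\subsection*{Previous results}

Early comparisons under product distributions went through the VC dimension and the rectangle bound~\cite{KNR95,JZ09}. They bound the classical complexity under one product distribution by the quantum complexity under the hardest one. Aaronson's learning theorem~\cite{Aar07} applies to a fixed distribution over two-outcome measurements. It predicts their statistics from a number of samples that is linear in the number of qubits and polynomial in the inverse accuracy.

Boddu, Jain and Lin~\cite{BJL23}, building on K\"onig and Terhal~\cite{KT08}, proved that for every product distribution $\mu$ and $\eps\le1-1/d$,
\begin{equation}\label{eq:bjl}
\sfR^{1,\mu}_{2\eps-d\eps^2/(d-1)+\delta}(f)\le2\,\sfQ^{1,\mu,*}_\eps(f)+O(\log\log(1/\delta)).
\end{equation}
They also proved the analogous bounds without entanglement and for $\mu_X$. A small error is doubled in~\eqref{eq:bjl}, and a small advantage over random guessing is squared. The loss comes from the use of the pretty good measurement (PGM)~\cite{BK02,Ren17}.

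Mishra, Lami and Wilde~\cite{MLW25} showed that the mean square error of the PGM is at most twice the optimum. Grewal, Pelecanos, Spilecki, Tang and Wright~\cite{GPSTW26} applied this bound to many copies of a state for shadow tomography; see also the concurrent work~\cite{JHL26}. Combining this idea with~\cite{BJL23} gives error $(1+\eta)\eps+\delta$ at a factor $O(1/\eta^2)$ in communication, as the proof overview explains. This is the best trade-off we know how to derive directly from earlier work.

\subsection*{Our results}

\begin{thm}\label{thm:upper}
Let $f:\X\times\Y\to\Z$, $d=|\Z|$, and let $\mu$ be a product distribution. Let $\eps\ge0$, $0<\delta\le1/2$, and let $t\ge1$ be an integer. Put $\beta=(5+4\ln\min\{d,t\})/t$. Then
\begin{align*}
\sfR^{1,\mu}_{(1+\beta)\eps+\delta}(f)&\le2t\,\sfQ^{1,\mu,*}_\eps(f)+\log\log(1/\delta)+2,\\
\sfR^{1,\mu}_{(1+\beta)\eps+\delta}(f)&\le t\,\sfQ^{1,\mu}_\eps(f)+\log\log(1/\delta)+2.
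\end{align*}
Both inequalities also hold with $\mu_X$ in place of $\mu$.
\end{thm}

A partial function defined on the support of a product distribution is total on that support, so it is covered after restriction. For $t=1$ the bound~\eqref{eq:bjl} is the better one. Theorem~\ref{thm:upper} gives a smaller error as soon as $\beta<1-d\eps/(d-1)$.

For $d\ge2$ and $0<\eta\le1/2$, we obtain $\beta\le\eta$ with
\[
t=O\Big(\frac{\log\min\{d,1/\eta\}}{\eta}\Big).
\]
For Boolean functions $\beta<8/t$. In particular, a quantum advantage $\gamma$ over random guessing becomes a classical advantage $\gamma/2$ with $t=O(1/\gamma)$. The dependence on $\eta$ is close to optimal.

\begin{thm}\label{thm:lower}
Let $0<\eps\le1/4$, $0<\eta\le2^{-11}$, and let $n\ge1$ be an integer. There are a total Boolean function $f$ and a product distribution $\mu$ such that
\[
\sfQ^{1,\mu}_\eps(f)\le2n\log(1/\eta)
\qquad\text{and}\qquad
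\sfR^{1,\mu}_{(1+\eta)\eps}(f)\ge\frac{n}{512\,\eta}.
\]
\end{thm}

Since $n$ is arbitrary, this loss cannot be absorbed in an additive term that depends only on the error parameters. The overhead needed for error $(1+\eta)\eps$ is therefore $\widetilde\Theta(1/\eta)$. The remaining gap is $O(\log(1/\eta))$ for Boolean functions and $O(\log^2(1/\eta))$ in general. The proof of Theorem~\ref{thm:lower} also shows that the squaring of the advantage in~\eqref{eq:bjl} is unavoidable at that message length, up to a logarithmic factor.

\subsection*{Proof overview}

Alice's part of the protocol follows~\cite{KT08,BJL23}, with $t$ copies as in~\cite{GPSTW26}. She simulates the PGM on $t$ copies of the state that Bob would hold, and obtains a guess $X'$ of her own input $X$. She conveys $X'$ to Bob by rejection sampling.

The question is what Bob should do with $X'$. Fix $y$, let $p(x)$ be the output distribution of the quantum protocol, and let $e(x)$ be the point mass at $f(x,y)$. In~\cite{BJL23} Bob outputs $f(X',y)$. He could instead sample from $p(X')$. Relative to the quantum protocol, he then loses
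\[
\tfrac12\E\langle e(X)-e(X'),\,p(X)-p(X')\rangle\le\tfrac12\sqrt{4\eps\cdot4\eps/t}=2\eps/\sqrt t,
\]
by Cauchy--Schwarz and the mean square error bound (Fact~\ref{fact:pgm}). This is the $O(1/\eta^2)$ trade-off mentioned above.

Our decoder uses both pieces of information. Bob forms a random list of answers that the quantum protocol is likely to give on $X'$. He outputs $f(X',y)$ if it is on the list, and a random member of the list otherwise. We bound his success probability below by a positive semidefinite form, to which the mean square error bound applies (Lemma~\ref{lem:decode}). We then construct an estimator for which the loss is a variance, of order $1/t$ up to a logarithm, instead of a standard deviation (Lemma~\ref{lem:estimate}). These two lemmas are the new ingredients of the upper bound.

For the lower bound, Bob must compute the majority of $m$ signed parities along a hidden matching. A message of $O(\log m)$ qubits achieves correlation $\Omega(1/\sqrt m)$. We adapt the Fourier argument of Gavinsky, Kempe, Kerenidis, Raz and de Wolf~\cite{GKKRW07} to show that $k$ bits achieve only $O((k+1)/m)$. We prove this as an exponential moment bound, which extends at once to $n$ instances.

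\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation and collects known facts. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminary}\label{sec:prelim}

Input and output sets are finite, Hilbert spaces are finite dimensional, and $\log$ has base $2$. We write $a_+=\max\{a,0\}$. The set of probability vectors on $\Z$ is $\Delta$, the point mass at $z$ is $e_z$, and $\|\cdot\|$ is the Euclidean norm.

\subsection*{Quantum information theory}

\begin{defn}[Pretty good measurement]
Let $\mu_X$ be a distribution with full support on $\X$, let $\tau_x$ be states, and put $\tau=\sum_x\mu_X(x)\tau_x$. The PGM has elements $E_x=\mu_X(x)\,\tau^{-1/2}\tau_x\tau^{-1/2}$ on the support of $\tau$. We extend it arbitrarily to a measurement on the whole space.
\end{defn}

Let $X\sim\mu_X$ and let $X'$ be the outcome of the PGM on $\tau_X$. Then
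\[
\Pr[X=x,X'=x']=\mu_X(x)\mu_X(x')\Tr(\tau_x\tau^{-1/2}\tau_{x'}\tau^{-1/2}),
\]
so $(X,X')$ and $(X',X)$ have the same distribution.

\begin{fact}[Mean square error of the PGM~\cite{MLW25}]\label{fact:pgm}
Let $\phi:\X\to\mathbb R^{\Z}$. Let $F\in\mathbb R^{\Z}$ be the outcome of any measurement on $\tau_X$ with finitely many outcomes. Then
\[
\E\langle\phi(X),\phi(X')\rangle\ge2\E\langle\phi(X),F\rangle-\E\|F\|^2 .
\]
Equivalently, $\E\|\phi(X)-\phi(X')\|^2\le2\E\|\phi(X)-F\|^2$.
\end{fact}

\begin{proof}
It suffices to treat one coordinate and to work on the support of $\tau$. Let the measurement have elements $\Lambda_j$ and real values $a_j$. Put $S=\sum_x\mu_X(x)\phi(x)\tau_x$ and $T=\sum_ja_j\Lambda_j$. Then
\[
0\le\Tr\big[(\tau^{-1/4}S\tau^{-1/4}-\tau^{1/4}T\tau^{1/4})^2\big]
=\E[\phi(X)\phi(X')]-2\E[\phi(X)F]+\Tr(\tau^{1/2}T\tau^{1/2}T).
\]
By Cauchy--Schwarz, the last term is at most $\Tr(\tau T^2)$. This is at most $\E F^2$, because $\sum_ja_j^2\Lambda_j-T^2=\sum_j(a_j-T)\Lambda_j(a_j-T)\ge0$.
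\end{proof}

\subsection*{One-way communication complexity}

Messages have a fixed length, which is the cost of the protocol. Classical protocols may use public and private coins. Entanglement-assisted protocols start from a shared state that does not depend on the inputs.

\begin{defn}
Let $\mathrm{err}(x,y)$ be the probability that Bob's output differs from $f(x,y)$. Then $\sfR^{1,\mu}_\eps(f)$ is the least cost of a classical protocol with $\E_{(x,y)\sim\mu}\mathrm{err}(x,y)\le\eps$. The quantity $\sfR^{1,\mu_X}_\eps(f)$ is the least cost with $\max_y\E_{x\sim\mu_X}\mathrm{err}(x,y)\le\eps$, where $\mu_X$ is the marginal of $\mu$ on $\X$. The letter $\sfQ$ refers to quantum protocols, and a star indicates entanglement assistance.
\end{defn}

The next two facts are the compression step of~\cite{BJL23}, with explicit constants.

\begin{fact}\label{fact:dom}
Let $\rho_x$ be Bob's entire state after he receives an $a$-qubit message on Alice's input $x$. There is a state $\sigma$ with $\rho_x\le2^\kappa\sigma$ for all $x$. Here $\kappa=a$ without entanglement and $\kappa=2a$ with entanglement.
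\end{fact}

\begin{proof}
Without entanglement take $\sigma=I/2^a$. With entanglement, Bob's share has a marginal $\rho_B$ that does not depend on $x$. Averaging the conjugates of $\rho_x$ by the $4^a$ Pauli operators on the message gives $\sigma=(I/2^a)\otimes\rho_B$. One term of this average is $4^{-a}\rho_x$.
\end{proof}

\begin{fact}[Rejection sampling, cf.~\cite{JRS03}]\label{fact:compress}
Let $K_x$ and $q$ be distributions with $K_x\le2^kq$ for all $x$, and let $0<\delta\le1/2$. With public coins and at most $k+\log\log(1/\delta)+2$ bits, Alice on input $x$ can give Bob a sample whose distribution is within total variation distance $\delta$ of $K_x$.
\end{fact}

\begin{proof}
The public coins specify $\lceil2^k\log(1/\delta)\rceil$ independent samples from $q$. Alice accepts a sample $s$ with probability $K_x(s)/(2^kq(s))$. She sends the index of the first accepted sample, or the index $1$ if there is none. Each sample is accepted with probability $2^{-k}$, so all are rejected with probability at most $\delta$. An accepted sample has distribution $K_x$.
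\end{proof}

\begin{fact}[Efron--Stein inequality, {\cite[Theorem 3.1]{BLM13}}, applied to each coordinate]\label{fact:es}
Let $F$ be a vector-valued function of $t$ independent finite random variables. For each $i$, let $F^{(i)}$ be any function of the variables other than the $i$-th. Then $\E\|F-\E F\|^2\le\sum_i\E\|F-F^{(i)}\|^2$.
\end{fact}

\begin{fact}[Hypercontractivity for sets, see~\cite{GKKRW07,OD14}]\label{fact:kkl}
Let $\mathcal A\subseteq\{\pm1\}^r$ have density at least $2^{-k}$, and put $\nu(T)=\E_{x\in\mathcal A}\prod_{i\in T}x_i$. For $0<\lambda\le1$,
\[
\sum_{T\subseteq[r]}\lambda^{|T|}\nu(T)^2\le2^{2\lambda k}.
\]
\end{fact}

\section{Product distribution proof}\label{sec:upper}

\begin{thmone}[restated]
Let $\mu$ be a product distribution, $t\ge1$ an integer, $0<\delta\le1/2$, and $\beta=(5+4\ln\min\{d,t\})/t$. Then $\sfR^{1,\mu}_{(1+\beta)\eps+\delta}(f)$ is at most
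\[
t\cdot\min\{2\,\sfQ^{1,\mu,*}_\eps(f),\ \sfQ^{1,\mu}_\eps(f)\}+\log\log(1/\delta)+2,
\]
and the same holds with $\mu_X$ in place of $\mu$.
\end{thmone}

We first define and analyze Bob's decoder. For a nonnegative vector $c\in\mathbb R^{\Z}$, a level $\ell\ge0$ and $z\in\Z$, define
\[
u_c(\ell)=\sum_{w}\min\{c_w,\ell\},\qquad A_z(c)=\sum_w(c_w-c_z)_+^2 .
\]
The right derivative of $u_c$ at $\ell$ is $|\{w:c_w>\ell\}|$. If $c\in\Delta$, then $u_c$ increases strictly from $0$ to $1$ on $[0,\max_wc_w]$.

\begin{defn}[List decoder]
On input $(c,z)\in\Delta\times\Z$, draw $u\in[0,1)$ with density $2u$. Let $\ell$ be the solution of $u_c(\ell)=u$, and form the list $L(u)=\{w:c_w>\ell\}$. Output $z$ if $z\in L(u)$. Otherwise output a uniformly random element of $L(u)$.
\end{defn}

\begin{lem}\label{lem:decode}
Let $X\sim\mu_X$, let $X'$ be the outcome of the PGM on $\tau_X$, and let $g:\X\to\Z$. Let $F\in\Delta$ be the outcome of any measurement on $\tau_X$ with finitely many outcomes, and put $c(x)=\E[F\mid X=x]$. On input $(c(X'),g(X'))$, the list decoder outputs $g(X)$ with probability at least
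\[
\E\big[\,2\,c(X)_{g(X)}+A_{g(X)}(c(X))-\|F\|^2\,\big].
\]
\end{lem}

\begin{proof}
Fix a pair $(c,z)$. Let $\chi(u)\in\Delta$ be the decoder's output distribution given $u$, and put
\[
b=\int_0^12u\,\chi(u)\,du,\qquad\phi=\int_0^1\chi(u)\,du .
\]
Thus $b$ is the decoder's output distribution, and $\phi\in\Delta$. Under the substitution $u=u_c(\ell)$ we have $du=|L(u)|\,d\ell$, and $z\notin L(u)$ exactly when $\ell\ge c_z$. Hence
\[
\phi=u_c(c_z)\,e_z+\sum_w(c_w-c_z)_+\,e_w,
\]
and so
\begin{equation}\label{eq:phic}
\langle\phi,c\rangle=c_z+\sum_w\phi_w(c_w-c_z)=c_z+A_z(c).
\end{equation}
Since $1-u_c(\ell)=\sum_w(c_w-\ell)_+$, the same substitution gives
\begin{equation}\label{eq:penalty}
\int_0^1\mathbf 1[z\notin L(u)]\,\frac{1-u}{|L(u)|}\,du=\int_{c_z}^\infty\sum_w(c_w-\ell)_+\,d\ell=\tfrac12A_z(c).
\end{equation}

Now take a second pair $(c',z')$, with corresponding objects $\chi'$, $b'$ and $\phi'$. The distribution $\chi(u)$ is either $e_z$ or uniform on $L(u)$. Therefore, for all $u,u'$,
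\[
\langle\chi(u),\chi'(u')\rangle\le\chi'(u')_z+\frac{\mathbf 1[z\notin L(u)]}{|L(u)|}.
\]
Integrate this over the triangle $u<u'$. The first term contributes $\int_0^1u'\chi'(u')_z\,du'=b'_z/2$. The second contributes $A_z(c)/2$, by~\eqref{eq:penalty}. On the triangle $u>u'$, exchange the roles of the two pairs. Adding the two bounds gives
\begin{equation}\label{eq:kernel}
\langle\phi,\phi'\rangle\le\tfrac12\big(b'_z+b_{z'}\big)+\tfrac12\big(A_z(c)+A_{z'}(c')\big).
\end{equation}

Apply~\eqref{eq:kernel} to $(c(X),g(X))$ and $(c(X'),g(X'))$, and take expectations. Write $\phi(x)$ for the vector associated with $(c(x),g(x))$. By the symmetry of $(X,X')$, both $\E b'_z$ and $\E b_{z'}$ equal the success probability. This probability is therefore at least
\[
\E\langle\phi(X),\phi(X')\rangle-\E A_{g(X)}(c(X))
\ge2\E\langle\phi(X),c(X)\rangle-\E\|F\|^2-\E A_{g(X)}(c(X)).
\]
The last step uses Fact~\ref{fact:pgm} and $\E[F\mid X]=c(X)$. Substituting~\eqref{eq:phic} completes the proof.
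\end{proof}

It remains to choose $F$. This is a purely classical problem.

\begin{lem}\label{lem:estimate}
There is a map $G:\Delta\to\Delta$ with the following property. Let $p\in\Delta$, let $v$ be the empirical distribution of $t$ independent samples from $p$, and put $F=G(v)$ and $c=\E F$. Then, for every $z\in\Z$,
\begin{equation}\label{eq:goal}
2c_z+A_z(c)-\E\|F\|^2\ge p_z-\beta(1-p_z).
\end{equation}
\end{lem}

\begin{proof}
For $a\in\Delta$ put $P_z(a)=2a_z+A_z(a)-\|a\|^2$. We have
\[
\sum_w(a_w-a_z)^2=\|a\|^2-2a_z+da_z^2,
\qquad
2\int_0^{a_z}\min\{a_w,\ell\}\,d\ell=a_z^2-(a_z-a_w)_+^2 .
\]
These give two further expressions for $P_z$:
\begin{equation}\label{eq:P}
P_z(a)=da_z^2-\sum_w(a_z-a_w)_+^2=2\int_0^{a_z}u_a(\ell)\,d\ell .
\end{equation}

\paragraph{The estimator.}
We take $G$ to be the inverse of $P$. For a nonzero nonnegative vector $v$, define
\[
\psi(s)=\int_0^s\frac{dr}{2\sqrt{u_v(r)}},\qquad G(v)_w=\psi(v_w),
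\]
and put $G(0)=0$. The integral converges because $u_v(r)\ge r$ near $0$. Since $\psi$ is increasing,
\begin{equation}\label{eq:sqrt}
u_{G(v)}(\psi(s))=\sum_w\psi(\min\{v_w,s\})=\int_0^s\frac{u_v'(r)}{2\sqrt{u_v(r)}}\,dr=\sqrt{u_v(s)}.
\end{equation}
Taking $s=\max_wv_w$ shows that
\begin{equation}\label{eq:mass}
\sum_wG(v)_w=\Big(\sum_wv_w\Big)^{1/2}.
\end{equation}
In particular, $G$ maps $\Delta$ to $\Delta$. For $v\in\Delta$ and $F=G(v)$, substitute $\ell=\psi(s)$ in~\eqref{eq:P} and use~\eqref{eq:sqrt}. This gives
\begin{equation}\label{eq:inverse}
P_z(F)=2\int_0^{v_z}\sqrt{u_v(s)}\,\psi'(s)\,ds=v_z .
\end{equation}
From now on $v$ is the empirical distribution. Thus $\E v_z=p_z$ and $\E(v_z-p_z)^2=p_z(1-p_z)/t$.

\paragraph{The case $p_z\ge1/2$.}
Drop the nonnegative term $A_z(c)$. By~\eqref{eq:inverse}, the left side of~\eqref{eq:goal} is then at least
\[
\E[2F_z-\|F\|^2]=p_z-\E A_z(F).
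\]
Next,
\[
A_z(F)\le\Big(\sum_w(F_w-F_z)_+\Big)^2=(1-u_F(F_z))^2 .
\]
Using~\eqref{eq:sqrt} and $u_v\le1$, we have
\[
u_F(F_z)\ge u_v(v_z)\ge v_z+\min\{v_z,1-v_z\}=\min\{2v_z,1\}.
\]
Hence $A_z(F)\le(1-2v_z)_+^2\le(1-v_z/p_z)^2$, where the last step uses $p_z\ge1/2$. It follows that
\[
\E A_z(F)\le\frac{1-p_z}{tp_z}\le\frac{2(1-p_z)}{t}\le\beta(1-p_z).
\]

\paragraph{The case $p_z<1/2$.}
The left side of~\eqref{eq:goal} equals $P_z(c)-\E\|F-c\|^2$. We bound the two terms separately.

By~\eqref{eq:P} and~\eqref{eq:inverse}, the vector
\[
\xi=\big(\sqrt{v_z},\ ((F_z-F_w)_+)_{w\in\Z}\big)
\]
has norm $\sqrt d\,F_z$. Jensen's inequality gives
\[
dc_z^2=(\E\|\xi\|)^2\ge\|\E\xi\|^2\ge(\E\sqrt{v_z})^2+\sum_w(c_z-c_w)_+^2 .
\]
By~\eqref{eq:P} again,
\begin{equation}\label{eq:bias}
P_z(c)\ge(\E\sqrt{v_z})^2=p_z-\mathrm{Var}(\sqrt{v_z})\ge p_z-\frac{1-p_z}{t}.
\end{equation}
The last step is trivial if $p_z=0$. Otherwise it follows from $(\sqrt{v_z}-\sqrt{p_z})^2\le(v_z-p_z)^2/p_z$.

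For the variance, delete one sample. If its value is $w$, this replaces $v$ by $v^-=v-e_w/t$. We have $u_{v^-}\le u_v$, with equality on $[0,v_w-1/t]$. So in passing from $G(v)$ to $G(v^-)$, coordinate $w$ decreases by
\[
\alpha=\int_{v_w-1/t}^{v_w}\frac{dr}{2\sqrt{u_v(r)}},
\]
and no other coordinate decreases. By~\eqref{eq:mass}, the other coordinates increase by at most $\alpha$ in total. Hence $\|G(v)-G(v^-)\|^2\le2\alpha^2$.

Order the nonzero entries of $v$ decreasingly, breaking ties arbitrarily, and let $v_w$ be the $k$-th. Then $u_v(r)\ge kr$ for $r\le v_w$, so
\[
\alpha\le\frac{\sqrt{v_w}-\sqrt{v_w-1/t}}{\sqrt k}\le\frac1{t\sqrt{kv_w}}.
\]
There are $tv_w$ samples with value $w$. Together they contribute at most $2/(tk)$ to the sum in Fact~\ref{fact:es}. Since $v$ has at most $\min\{d,t\}$ nonzero entries,
\begin{equation}\label{eq:var}
\E\|F-c\|^2\le\frac{2(1+\ln\min\{d,t\})}{t}\le\frac{4+4\ln\min\{d,t\}}{t}\,(1-p_z).
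\end{equation}
Equations~\eqref{eq:bias} and~\eqref{eq:var} give~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Discard the inputs $x$ with $\mu_X(x)=0$. Fix a quantum protocol with an $a$-qubit message, and let $\rho_x$, $\sigma$ and $\kappa$ be as in Fact~\ref{fact:dom}. Let $p(x,y)\in\Delta$ be its output distribution, and put
\[
\eps_y=\E_{x\sim\mu_X}\big[1-p(x,y)_{f(x,y)}\big].
\]
Let $c(x,y)$ be the vector $\E G(v)$ of Lemma~\ref{lem:estimate} for $p=p(x,y)$. Let $\{E_{x'}\}$ be the PGM for the prior $\mu_X$ and the states $\tau_x=\rho_x^{\otimes t}$. Consider the following intermediate classical protocol.
\begin{enumerate}
\item Alice samples $x'$ from $K_x(x')=\Tr(E_{x'}\rho_x^{\otimes t})$ and sends it to Bob.
\item Bob runs the list decoder on $(c(x',y),f(x',y))$.
\end{enumerate}

Fix $y$. Apply Lemma~\ref{lem:decode} with $g=f(\cdot,y)$ and the following measurement, which is used only in the analysis. It performs Bob's measurement for $y$ on each of the $t$ copies and returns $F=G(v)$, where $v$ is the empirical distribution of the outcomes. Given $X=x$, these outcomes are independent samples from $p(x,y)$. Lemma~\ref{lem:estimate} with $z=f(x,y)$ therefore shows that the intermediate protocol has error at most $(1+\beta)\eps_y$, averaged over $x\sim\mu_X$.

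It remains to shorten the message. We have $\rho_x^{\otimes t}\le2^{t\kappa}\sigma^{\otimes t}$. Hence $K_x\le2^{t\kappa}q$, where $q(x')=\Tr(E_{x'}\sigma^{\otimes t})$. By Fact~\ref{fact:compress}, the first step can be carried out with at most $t\kappa+\log\log(1/\delta)+2$ bits and additional error $\delta$.

For every $y$, the resulting protocol has error at most $(1+\beta)\eps_y+\delta$. Since $\mu$ is a product distribution, averaging over $y$ proves the two bounds for $\mu$. Maximizing over $y$ proves the two bounds for $\mu_X$.
\end{proof}

\section{Lower bound proof}\label{sec:lower}

\begin{thmtwo}[restated]
For $0<\eps\le1/4$, $0<\eta\le2^{-11}$ and every integer $n\ge1$, there are a total Boolean function $f$ and a product distribution $\mu$ with $\sfQ^{1,\mu}_\eps(f)\le2n\log(1/\eta)$ and $\sfR^{1,\mu}_{(1+\eta)\eps}(f)\ge n/(512\eta)$.
\end{thmtwo}

In this section Boolean values are $\pm1$. Let $m$ be odd. In the basic problem, Alice holds $x\in\{\pm1\}^{4m}$ and Bob holds $y=(M,w)$. Here $M=(i_1,j_1,\dots,i_m,j_m)$ is a sequence of distinct elements of $[4m]$, and $w\in\{\pm1\}^m$. The inputs are independent and uniform, and the function is
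\[
h(x,y)=\Maj(w_1x_{i_1}x_{j_1},\dots,w_mx_{i_m}x_{j_m}).
\]
The \emph{correlation} of a protocol is the expected product of its output and the correct answer. Correlation $\gamma$ means error $(1-\gamma)/2$.

\begin{lem}\label{lem:quantum}
There is a protocol for $h$ that sends $\lceil\log4m\rceil$ qubits, uses no entanglement, and has correlation at least $1/(4\sqrt m)$.
\end{lem}

\begin{proof}
We use the hidden matching protocol~\cite{GKKRW07}. Alice sends $(4m)^{-1/2}\sum_ix_i|i\rangle$. Bob measures in an orthonormal basis containing the vectors $(|i_s\rangle\pm|j_s\rangle)/\sqrt2$ for $s\in[m]$. Each $s$ is observed with probability $1/(2m)$, and the observed sign is then $x_{i_s}x_{j_s}$. In that case Bob outputs $w_sx_{i_s}x_{j_s}$. On any other outcome he outputs a random sign.

His expected output is $W/(2m)$, where $W=\sum_sw_sx_{i_s}x_{j_s}$ is a sum of $m$ independent uniform signs. The correlation is thus $\E|W|/(2m)$. By H\"older's inequality, $\E|W|\ge(\E W^2)^{3/2}/(\E W^4)^{1/2}\ge\sqrt{m/3}$.
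\end{proof}

\begin{lem}\label{lem:moment}
Let $b$ be any $\pm1$-valued function of $y$, and put $\Gamma(x)=\E_y[b(y)h(x,y)]$. Then $\E_x2^{m\Gamma(x)/2}\le8$.
\end{lem}

\begin{proof}
We claim that $\Pr_x[m\Gamma(x)>k]\le2^{-k}$ for every integer $k\ge2$. The lemma follows from this claim, since
\[
\E_x2^{m\Gamma(x)/2}\le2+\sum_{k\ge2}2^{(k+1)/2}\,2^{-k}<8 .
\]
The claim is trivial for $k\ge m$. Let $k<m$, and suppose that $\mathcal A=\{x:\Gamma(x)>k/m\}$ has density greater than $2^{-k}$. Define $\nu$ as in Fact~\ref{fact:kkl}, and let $a_j$ be the average of $\nu(T)^2$ over the sets $T$ of size $j$.

For $2\le j\le k$, take $\lambda=j/k$ and use $\binom{4m}{j}\ge(4m/j)^j$. This gives
\[
a_j\le(4k/j)^j\,(j/4m)^j=(k/m)^j .
\]
For $k<j\le2m$, take $\lambda=1$ and use $\binom{4m}{j}\ge\binom{4m}{k}\ge(4m/k)^k$. This gives $a_j\le(k/m)^k$. Hence $a_j\le(k/m)^2$ whenever $2\le j\le2m$.

For $S\subseteq[m]$ let $T_S=\bigcup_{s\in S}\{i_s,j_s\}$. The Fourier expansion of majority gives
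\[
\E_{x\in\mathcal A}h(x,y)=\sum_{S\subseteq[m]}\widehat{\Maj}(S)\,\nu(T_S)\prod_{s\in S}w_s .
\]
For random $M$, the set $T_S$ is uniform among the sets of size $2|S|$. Also $\widehat{\Maj}(\emptyset)=0$ and $\sum_S\widehat{\Maj}(S)^2=1$. Parseval's identity in $w$ now yields
\[
\E_y\big(\E_{x\in\mathcal A}h(x,y)\big)^2=\sum_{S\ne\emptyset}\widehat{\Maj}(S)^2\,a_{2|S|}\le(k/m)^2 .
\]
By Cauchy--Schwarz, $\E_{x\in\mathcal A}\Gamma(x)\le k/m$. This contradicts the definition of $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose an odd $m$ with $1/(128\eta^2)\le m\le1/(64\eta^2)$, and put $\theta=2\eps/(1-2\eta)\le1$. Alice holds $n$ independent uniform strings $x^1,\dots,x^n\in\{\pm1\}^{4m}$. Bob's input is independent of hers. With probability $\theta$ it is a uniform pair $(i,y)$, where $i\in[n]$, and then $f=h(x^i,y)$. Otherwise it is a special symbol $\star$, and then $f=1$.

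In the quantum protocol, Alice sends the message of Lemma~\ref{lem:quantum} for each of her strings. This takes $n\lceil\log4m\rceil\le2n\log(1/\eta)$ qubits. Bob answers correctly on $\star$. On the other inputs his correlation is at least $1/(4\sqrt m)\ge2\eta$. The error is therefore at most $\theta(1-2\eta)/2=\eps$.

Now consider a classical protocol with $k$ bits and error at most $(1+\eta)\eps$. Fix its coins without increasing the error. Let $\gamma$ be its correlation conditioned on Bob's input not being $\star$. Then $\theta(1-\gamma)/2\le(1+\eta)\eps$, which gives
\[
\gamma\ge1-(1+\eta)(1-2\eta)\ge\eta .
\]
For a message $r\in\{0,1\}^k$ and $i\in[n]$, let $\Gamma_{r,i}$ be the function of Lemma~\ref{lem:moment} for Bob's answers on message $r$ and inputs $(i,\cdot)$. Then
\[
n\gamma\le\E\max_r\sum_i\Gamma_{r,i}(x^i).
\]
Jensen's inequality and the independence of the strings give
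\begin{equation}\label{eq:union}
2^{mn\gamma/2}\le\sum_r\prod_{i=1}^n\E\,2^{m\Gamma_{r,i}(x^i)/2}\le2^k\,8^n .
\end{equation}
Therefore
\[
k\ge n\Big(\frac{m\eta}2-3\Big)\ge n\Big(\frac1{256\eta}-3\Big)\ge\frac n{512\eta}.\qedhere
\]
\end{proof}

For $n=1$, the argument for~\eqref{eq:union} shows that every $k$-bit protocol for $h$ has correlation at most $2(k+3)/m$. So $O(\log m)$ qubits achieve correlation $\Omega(1/\sqrt m)$, while $O(\log m)$ bits achieve only $O((\log m)/m)$. This proves the claim in the introduction about the squared advantage in~\eqref{eq:bjl}.

\end{document}
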